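\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\mathrm{Sine}_\beta}

\title[Monotonicity in the matrix size]{Monotonicity in the matrix size: A comparison theorem for circular $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $\beta>0$, the circular $\beta$-ensemble approaches its bulk limit monotonically. At unit density, the number of eigenvalues in an interval and the distance to the $k$-th neighbor both increase in the convex order as the matrix grows. In particular, gap probabilities and number variances increase strictly to those of the $\Sine$ process. These statements are special cases of a comparison theorem for submodular functions of the counting function. The proof interpolates between consecutive sizes, using an exact integration by parts formula for the Pr\"ufer phase.
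\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The circular $\beta$-ensemble of size $N$ is the random set of $N$ points $e^{i\theta_1},\ldots,e^{i\theta_N}$ whose angles have density proportional to
\[
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta .
\]
It goes back to Dyson \cite{Dyson}. For $\beta=2$ it is the spectrum of a Haar unitary matrix, and it serves as a model for the zeros of the Riemann zeta function. Ensembles of different sizes are compared by unfolding them to the periodic point processes
\[
\Xi_N=\Big\{\frac{N\theta_j}{2\pi}+Nl \;\Big|\; 1\le j\le N,\ l\in\Z\Big\},
\]
each of which has one point per unit length on average. Write $H_N(s)$ for the number of points of $\Xi_N$ in $(0,s]$. As $N\to\infty$, the process $\Xi_N$ converges to the $\Sine$ process at unit density \cite{KS,Nakano,VV09}. We denote this limit by $\Xi_\infty$, and its counting function by $H_\infty$.

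The dependence of $\Xi_N$ on $N$ has been studied from several directions. Meckes and Meckes \cite{MM}, addressing a self-similarity conjecture of Coram and Diaconis \cite{CD}, bounded the distance between counts at two different sizes when $\beta=2$. Valk\'o and Vir\'ag \cite{VV20} coupled $\Xi_N$ to $\Xi_\infty$ for all $\beta$. Bornemann, Forrester, and Mays \cite{BFM} computed the leading finite size corrections and compared them with data for the zeta zeros. Most relevant here is the work of Forrester and Shen \cite{FS}. They proved that, for $\beta=1,2,4$, the generating function $\mathcal{E}_N(s;\xi)=\E(1-\xi)^{H_N(s)}$ satisfies
\begin{equation}
\label{eq_FS}
\mathcal{E}_N(s;\xi)=\mathcal{E}_\infty(s;\xi)-\frac{s^2}{6\beta N^2}\,\frac{\partial^2}{\partial s^2}\mathcal{E}_\infty(s;\xi)+O(N^{-4}).
\end{equation}
The second derivative in \eqref{eq_FS} is $\xi^2$ times a generating function of spacing densities, so the correction has a fixed sign for $\xi\le 1$. This raises a question which estimates and asymptotic expansions do not decide: is the convergence monotone in $N$? For the variance of $H_N(s)$ at $\beta=2$, a positive answer can be read off from the explicit correlation kernel. We have not seen the general question stated as a formal conjecture, but to our knowledge it was unresolved even for the gap probability of a Haar unitary matrix.

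In this paper, we answer it for every $\beta>0$ and every $N\ge1$. We prove that
\begin{equation}
\label{eq_intro}
\E f(H_N(s))\le \E f(H_{N+1}(s))\le \E f(H_\infty(s))
\end{equation}
for all convex functions $f$ and all $0<s\le N$. The first inequality is strict unless $f$ is affine on $\{0,\ldots,N+1\}$. The distance from a typical point to its $k$-th neighbor is ordered in the same way, for all $k\le N$. Thus any upper bound on a convex statistic of an interval count or a spacing of $\Sine$ holds at finite size, with no error term. More generally, we compare the joint laws of the counts in several intervals, tested against submodular functions.

The proof rests on the fact that a single random increasing function $\vp$, the Pr\"ufer phase, carries both ensembles. A random level set of $\vp(\theta)$ modulo $2\pi$ is the ensemble of size $N+1$, while a random level set of $\vp(\theta)-\theta$ is the ensemble of size $N$. We move from one to the other along $\vp(\theta)-t\theta$ and integrate by parts, as in the usual proof of Slepian's Gaussian comparison inequality \cite{Slepian}. The coefficients produced by this computation change sign. However, since counts are integers, the coefficients are only evaluated on a family of hyperplanes, and there they all have the same sign.

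In \S\ref{sec_phase}, we recall how the ensembles are built from Pr\"ufer phases. In \S\ref{sec_sub}, we introduce submodular statistics and state the comparison theorem, and in \S\ref{sec_interp} we prove it. Its consequences for counts, spacings, discrepancy, and Toeplitz determinants are collected in \S\ref{sec_spec}.

\subsection*{Notation}
The parameter $\beta>0$ is fixed throughout. We write $x_+=\max(x,0)$ and $\one=(1,\ldots,1)$. The operations $\vee$ (maximum), $\wedge$ (minimum), and $\lfloor\cdot\rfloor$ act on vectors coordinatewise. The letter $U$ denotes a uniform variable on $[0,1)$ which is independent of everything else. For integrable random variables, $X\cx Y$ means that $\E f(X)\le \E f(Y)$ for every convex $f$. If $X$ and $Y$ have the same mean, this is equivalent to $\E(c-X)_+\le\E(c-Y)_+$ for all $c\in\R$ \cite[\S 3.A]{SS}.

\section{Circular ensembles via Pr\"ufer phases}
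\label{sec_phase}

For $\gamma$ in the open unit disk, define $T_\gamma:\R\to\R$ by
\[
T_\gamma(x)=x+2\arg(1-\gamma)-2\arg(1-\gamma e^{ix}),
\]
where the arguments lie in $(-\pi/2,\pi/2)$. Its derivative is the Poisson kernel
\begin{equation}
\label{eq_Poisson}
T_\gamma'(x)=\operatorname{Re}\frac{1+\gamma e^{ix}}{1-\gamma e^{ix}}=\frac{1-|\gamma|^2}{|1-\gamma e^{ix}|^2}.
\end{equation}
Hence $T_\gamma$ is an increasing diffeomorphism, with $T_\gamma(0)=0$ and $T_\gamma(x+2\pi)=T_\gamma(x)+2\pi$. If $\gamma$ is random with a rotation invariant law, then $\E T_\gamma'(x)=1$, and so $\E T_\gamma(x)=x$.

\begin{defn}
\label{def_phase}
Let $\gamma_1,\gamma_2,\ldots$ be independent points of the unit disk, where $\gamma_n$ has density $\frac{\beta n}{2\pi}(1-|\gamma|^2)^{\beta n/2-1}$. The \emph{Pr\"ufer phases} $\vp_n:\R\to\R$ are given by
\[
\vp_1(\theta)=\theta,\qquad\quad \vp_{n+1}(\theta)=\theta+T_{\gamma_n}(\vp_n(\theta)).
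\]
\end{defn}

Each $\vp_n$ is smooth and increasing, with $\vp_n(0)=0$ and $\vp_n(\theta+2\pi)=\vp_n(\theta)+2\pi n$. In particular, $\vp_n$ is bounded on each compact set by a deterministic constant. The following description of the ensemble is due to Killip and Nenciu \cite{KN}, in the form given by Killip and Stoiciu, who write $\psi_{n-1}$ for $\vp_n$.

\begin{thm}[{\cite[Theorem 1.9 and Proposition 2.2]{KS}}]
\label{thm_KS}
Let $\omega$ be uniform on $(0,2\pi]$ and independent of $\vp_n$. Then $\{e^{i\theta}\mid \vp_n(\theta)\in\omega+2\pi\Z\}$ is a circular $\beta$-ensemble of size $n$.
\end{thm}

We need two elementary properties of this construction. The first is the standard rotational symmetry.

\begin{lem}
\label{lem_stat}
For each $\theta_0\in\R$, the random function $\theta\mapsto\vp_n(\theta_0+\theta)-\vp_n(\theta_0)$ has the same law as $\vp_n$. Moreover, $\E\vp_n'(\theta_0)=n$.
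\end{lem}

\begin{proof}
By definition, $T_\gamma(x_0+x)-T_\gamma(x_0)=T_{\gamma e^{ix_0}}(x)$. The variable $\gamma_ne^{i\vp_n(\theta_0)}$ is independent of $\vp_n$ and has the law of $\gamma_n$, so the first claim follows by induction on $n$. The second follows by differentiating the recursion and using $\E T'_{\gamma_n}(x)=1$.
\end{proof}

The second property says that $\vp_{N+1}$ describes two consecutive sizes. Fix $N\ge1$. For $t\in[0,1]$ and $s\ge0$, set
\begin{equation}
\label{eq_X}
X_t(s)=\frac{\vp_{N+1}(\theta)-t\theta}{2\pi},\qquad\text{where}\quad \theta=\frac{2\pi s}{N+1-t}.
\end{equation}

\begin{lem}
\label{lem_ends}
As processes indexed by $s\ge0$, the function $\lfloor X_0(s)+U\rfloor$ has the law of $H_{N+1}(s)$, and $\lfloor X_1(s)+U\rfloor$ has the law of $H_N(s)$.
\end{lem}

\begin{proof}
Put $\omega=2\pi(1-U)$. For $y\ge0$, the set $\omega+2\pi\Z$ has $\lfloor y/2\pi+U\rfloor$ points in $(0,y]$. The first claim is therefore Theorem \ref{thm_KS} with $n=N+1$.

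For the second claim, note that $\vp_{N+1}(\theta)-\theta=T_{\gamma_N}(\vp_N(\theta))$. This increasing function lies in $\omega+2\pi\Z$ exactly when $\vp_N(\theta)\in\omega'+2\pi\Z$, where $\omega'=T_{\gamma_N}^{-1}(\omega)$. The variable $\omega'$ is independent of $\vp_N$, and for $x\in(0,2\pi]$ we have
\[
\Prob(\omega'\le x)=\frac{\E T_{\gamma_N}(x)}{2\pi}=\frac{x}{2\pi}.
\]
Now apply Theorem \ref{thm_KS} with $n=N$.
\end{proof}

\section{Submodular statistics}
\label{sec_sub}

\subsection{The comparison theorem}

We index the coordinates of $\Z^{m+1}$ by $0,\ldots,m$.

\begin{defn}
A \emph{submodular statistic} is a function $g:\Z^{m+1}\to\R$ such that, for all $x$ and $y$,
\[
g(x+\one)=g(x),\qquad\quad g(x\vee y)+g(x\wedge y)\le g(x)+g(y).
\]
\end{defn}

These are the translation invariant L-convex functions of discrete convex analysis \cite{Murota}.

\begin{ex}
\label{ex_sub}
Let $f:\R\to\R$ be convex. The function $(a,b)\mapsto f(a-b)$ is submodular on $\R^2$, so $f(x_1-x_0)$ is a submodular statistic. If $f$ is also nondecreasing and $s_0,\ldots,s_m\in\R$, then
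\[
g(x)=f\big(\max_i(x_i-s_i)-\min_i(x_i-s_i)\big)
\]
is a submodular statistic. To see this, let $a,b$ be the maximum and minimum attached to $x$, and let $a',b'$ be those attached to $y$. Then
\[
g(x\vee y)+g(x\wedge y)\le f\big((a\vee a')-(b\vee b')\big)+f\big((a\wedge a')-(b\wedge b')\big)\le f(a-b)+f(a'-b').
\]
\end{ex}

Our main result is the following.

\begin{thm}
\label{thm_main}
Let $\beta>0$ and $N\ge1$.
\begin{enumerate}
\item If $0=s_0<s_1<\cdots<s_m\le N$ and $g$ is a submodular statistic, then
\[
\E\, g\big(H_N(s_0),\ldots,H_N(s_m)\big)\le \E\, g\big(H_{N+1}(s_0),\ldots,H_{N+1}(s_m)\big).
\]
\item If $0<s\le N$ and $k\in\{1,\ldots,N\}$, then $\E(H_N(s)-k)_+<\E(H_{N+1}(s)-k)_+$.
\end{enumerate}
\end{thm}

\begin{rem}
The window $[0,N]$ is a full period of $\Xi_N$. For $N\ge2$ it cannot be replaced by $[0,N+1]$, because $H_{N+1}(N+1)$ is deterministic and $H_N(N+1)$ is not.
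\end{rem}

\subsection{Rounding and smoothing}

In view of Lemma \ref{lem_ends}, we extend a submodular statistic $g$ to $\R^{m+1}$ by
\[
G(x)=\E\, g(\lfloor x+U\one\rfloor).
\]
This is the Lov\'asz extension of $g$ \cite{Lovasz,Murota}. It is continuous by bounded convergence. It also satisfies $G(x+c\one)=G(x)$ for all $c\in\R$, since $r\mapsto g(\lfloor x+r\one\rfloor)$ has period $1$.

Fix a smooth, even probability density $\lambda$ which is positive on $(-1,1)$ and zero elsewhere, and put $\lambda_\eps(y)=\eps^{-1}\lambda(y/\eps)$. Let $G_\eps$ be the convolution of $G$ with $\lambda_\eps$ in each coordinate. Then $G_\eps$ is smooth and invariant under translations along $\one$, and $G_\eps\to G$ locally uniformly as $\eps\to0$.

\begin{lem}
\label{lem_smooth}
Let $i\ne j$. Then $\partial_i\partial_jG_\eps(x)\le0$, and $\partial_i\partial_jG_\eps(x)=0$ unless $x_j-x_i$ is within $2\eps$ of an integer. In the case $m=1$ and $g(x)=(x_1-x_0-k)_+$ with $k\in\Z$, there is a constant $c>0$, independent of $\eps$, such that
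\[
-\partial_0\partial_1G_\eps(x)\ge c/\eps\qquad\text{whenever } |x_1-x_0-k|\le\eps .
\]
\end{lem}

\begin{proof}
With $p(y)=\int_{y-1}^y\lambda_\eps$, we have the locally finite expansion
\[
G_\eps(x)=\int_0^1\sum_{n\in\Z^{m+1}}g(n)\prod_{l}p(x_l+r-n_l)\,dr .
\]
Since $p'(y)=\lambda_\eps(y)-\lambda_\eps(y-1)$, summation by parts gives
\[
\partial_i\partial_jG_\eps(x)=\int_0^1\sum_n d_{ij}(n)\,\lambda_\eps(x_i+r-n_i)\,\lambda_\eps(x_j+r-n_j)\prod_{l\ne i,j}p(x_l+r-n_l)\,dr,
\]
where $d_{ij}(n)=g(n)+g(n-e_i-e_j)-g(n-e_i)-g(n-e_j)$ and the $e_i$ are the standard basis vectors. Submodularity gives $d_{ij}\le0$, and $\lambda_\eps$ is supported on $[-\eps,\eps]$. This proves the first two claims.

In the special case, $d_{01}(n)$ equals $-1$ if $n_1-n_0=k$, and $0$ otherwise. Hence
\[
-\partial_0\partial_1G_\eps(x)=\frac1\eps\int_\R\lambda(y)\,\lambda\Big(y+\frac{x_1-x_0-k}{\eps}\Big)\,dy,
\]
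and the integral is bounded away from $0$ when the shift is at most $1$ in absolute value.
\end{proof}

\section{Interpolation between consecutive sizes}
\label{sec_interp}

\subsection{A local identity}

For $\theta\notin2\pi\Z$ and $y\in\R$, define
\[
\sigma(\theta,y)=\frac{\sin\frac y2\,\sin\frac{y-\theta}2}{\sin\frac\theta2}.
\]
This function has period $2\pi$ in $y$, and satisfies $\sigma(-\theta,-y)=-\sigma(\theta,y)$. It takes both signs, but
\begin{equation}
\label{eq_sign}
\sigma(\theta,t\theta)<0\qquad\text{for } 0<\theta<2\pi\text{ and } 0<t<1.
\end{equation}

We first examine a single step of the recursion in Definition \ref{def_phase}. Introduce coordinates $u>0$ and $v\in\R$ on the disk, and a vector field $D$, by
\[
u+iv=\frac{1+\gamma}{1-\gamma},\qquad\quad D=u(1+u)\frac{\partial}{\partial u}+uv\frac{\partial}{\partial v}.
\]
Note that $u=T_\gamma'(0)$ by \eqref{eq_Poisson}. In these coordinates $T_\gamma$ becomes an affine map. This point of view is that of Valk\'o and Vir\'ag \cite{VV17}, and a splitting into independent variables like the one in the next proof appears in \cite{LV}.

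\begin{lem}
\label{lem_local}
\
\begin{enumerate}
\item Let $\gamma=\gamma_n$. If $F$ is a bounded smooth function on the open disk and $\E|DF(\gamma)|<\infty$, then
\[
\E[DF(\gamma)]=\frac{\beta n}{2}\,\E[(u-1)F(\gamma)].
\]
\item For all $\gamma$, all $x\in\R$, and all $\theta\notin2\pi\Z$, we have
\begin{gather}
\label{eq_local}
\sigma\big(\theta,\theta+T_\gamma(x)\big)=u\,T_\gamma'(x)\,\sigma(\theta,x)+\tfrac12DT_\gamma(x),\\
\label{eq_bound}
\big|u\,T_\gamma'(x)\,\sigma(\theta,x)\big|\le\frac{u+T_\gamma'(x)}{2\,|\sin\frac\theta2|}.
\end{gather}
Here $D$ acts on $\gamma$, with $x$ held fixed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $a=\beta n/2$ and $Q=(1+u)^2+v^2$. Then $1-|\gamma|^2=4u/Q$, and the area element of the disk is $4Q^{-2}\,du\,dv$. So $(u,v)$ has density proportional to $u^{a-1}Q^{-a-1}$. Change variables to $w=1/(1+u)\in(0,1)$ and $\eta=v/(1+u)\in\R$. The density becomes proportional to
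\[
w^a(1-w)^{a-1}(1+\eta^2)^{-a-1},
\]
and $D$ becomes $-(1-w)\,\partial/\partial w$. For almost every $\eta$, integration by parts gives
\[
-\int_0^1w^a(1-w)^a\,\frac{\partial F}{\partial w}\,dw=a\int_0^1\frac{1-2w}{w}\,F\,w^a(1-w)^{a-1}\,dw .
\]
The boundary terms vanish because $F$ is bounded and $a>0$. Since $(1-2w)/w=u-1$, this proves (1).

(2) If $x\in2\pi\Z$, then $T_\gamma(x)=x$ for every $\gamma$, and all three terms of \eqref{eq_local} vanish. Otherwise, write $T=T_\gamma(x)$, and set
\[
C=\cot\tfrac\theta2,\qquad P=\cot\tfrac x2,\qquad R=\cot\tfrac T2 .
\]
With $z=e^{ix}$, we have $P=i\frac{z+1}{z-1}$ and $e^{iT}=\frac{1-\gamma}{1-\bar\gamma}\cdot\frac{z-\bar\gamma}{1-\gamma z}$. Thus $R$ is a real M\"obius function of $P$ which fixes $\infty$. Taking $z=\bar\gamma$ shows that it sends $-v-iu$ to $-i$. Therefore
\[
R=\frac{P+v}{u}.
\]
Differentiating this relation in $x$ gives $uT_\gamma'(x)=\sin^2\frac T2/\sin^2\frac x2$. Applying $D$ instead gives $DR=-(P+R)$, so that $\frac12DT=(P+R)\sin^2\frac T2$. The addition formula for the sine gives
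\[
\sigma(\theta,x)=(C-P)\sin^2\tfrac x2,\qquad\quad \sigma(\theta,\theta+T)=(C+R)\sin^2\tfrac T2 .
\]
After division by $\sin^2\frac T2$, the identity \eqref{eq_local} now reads $C+R=(C-P)+(P+R)$. Finally,
\[
\big|u\,T_\gamma'(x)\,\sigma(\theta,x)\sin\tfrac\theta2\big|\le\frac{\sin^2\frac T2}{|\sin\frac x2|}\le\sqrt{u\,T_\gamma'(x)},
\]
which implies \eqref{eq_bound}.
\end{proof}

\subsection{Integration by parts for the Pr\"ufer phase}

The local identity can be iterated along the recursion.

\begin{prop}
\label{prop_ibp}
Let $n\ge1$, let $\theta_1,\ldots,\theta_m\notin2\pi\Z$, and put $Y=(\vp_n(\theta_1),\ldots,\vp_n(\theta_m))$. For every smooth $\Phi:\R^m\to\R$,
\[
\E\big[(\vp_n'(0)-n)\,\Phi(Y)\big]=\frac4\beta\sum_{j=1}^m\E\big[\sigma(\theta_j,Y_j)\,\partial_j\Phi(Y)\big].
\]
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ both sides vanish, since $\sigma(\theta,\theta)=0$. Assume the statement for $n$, write $\gamma=\gamma_n$, and set $Z_j=\theta_j+T_\gamma(Y_j)=\vp_{n+1}(\theta_j)$. The vector $Z$ is bounded, and hence so are $\Phi(Z)$ and $\partial_j\Phi(Z)$. The variables $u$ and $T_\gamma'(Y_j)$ have conditional mean $1$ given $\vp_n$. By \eqref{eq_bound} and \eqref{eq_local}, it follows that $uT_\gamma'(Y_j)\sigma(\theta_j,Y_j)$ and $DT_\gamma(Y_j)$ are integrable, both conditionally on $\vp_n$ and unconditionally. This justifies the conditioning below.

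Since $\vp_{n+1}'(0)=1+u\vp_n'(0)$, we have
\[
\vp_{n+1}'(0)-(n+1)=u\,(\vp_n'(0)-n)+n\,(u-1).
\]
For the first term, condition on $\gamma$, and apply the induction hypothesis to $\Phi(Z)$ viewed as a function of $Y$:
\[
\E\big[u\,(\vp_n'(0)-n)\,\Phi(Z)\big]=\frac4\beta\sum_j\E\big[u\,T_\gamma'(Y_j)\,\sigma(\theta_j,Y_j)\,\partial_j\Phi(Z)\big].
\]
For the second term, condition on $\vp_n$, and apply Lemma \ref{lem_local}(1) to $\Phi(Z)$ viewed as a function of $\gamma$:
\[
\E\big[n\,(u-1)\,\Phi(Z)\big]=\frac4\beta\sum_j\E\big[\tfrac12DT_\gamma(Y_j)\,\partial_j\Phi(Z)\big].
\]
By \eqref{eq_local}, the sum of these two equations is the statement for $n+1$.
\end{proof}

\begin{rem}
For $m=1$, Proposition \ref{prop_ibp} and Lemma \ref{lem_stat} give a closed evolution equation in $\theta$ for the law of $\vp_n(\theta)$. It is similar in spirit to the differential systems for Selberg correlation integrals found by Forrester and Rains \cite{FR}. Its second order coefficient is a multiple of $\sigma$, which changes sign, so it is not the equation of a diffusion.
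\end{rem}

\subsection{Monotonicity along the interpolation}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Write $\vp=\vp_{N+1}$, and let $\mathbf{X}_t=(X_t(s_0),\ldots,X_t(s_m))$, with $X_t$ as in \eqref{eq_X}. This vector is continuous in $t\in[0,1]$ and bounded by a deterministic constant. Define
\[
A(t)=\E\,G(\mathbf{X}_t),\qquad\quad A_\eps(t)=\E\,G_\eps(\mathbf{X}_t).
\]
Then $A$ is continuous on $[0,1]$, and $A_\eps\to A$ as $\eps\to0$. By Lemma \ref{lem_ends}, the desired inequality is $A(1)\le A(0)$. It is therefore enough to show that $A(t_1)\le A(t_0)$ whenever $0<t_0<t_1<1$.

Let $t\in[t_0,t_1]$, and put
\[
L=N+1-t,\qquad \theta_i=\frac{2\pi s_i}{L},\qquad \theta_{ij}=\theta_j-\theta_i,\qquad \sigma_{ij}=\sigma\big(\theta_{ij},\vp(\theta_j)-\vp(\theta_i)\big)\quad(i\ne j).
\]
Since $s_m\le N<L$, the numbers $\theta_{ij}$ with $i<j$ stay in a compact subset of $(0,2\pi)$ as $t$ ranges over $[t_0,t_1]$. From $d\theta_i/dt=\theta_i/L$, we get
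\[
\frac{d}{dt}X_t(s_i)=\frac{\theta_i}{2\pi L}\big(\vp'(\theta_i)-t\big)-\frac{\theta_i}{2\pi}=\frac{\theta_i}{2\pi L}\big(\vp'(\theta_i)-N-1\big).
\]
The variable $\vp'(\theta_i)$ is positive with mean $N+1$, so Fubini's theorem applies and gives
\begin{equation}
\label{eq_first}
A_\eps(t_1)-A_\eps(t_0)=\int_{t_0}^{t_1}\sum_i\frac{\theta_i}{2\pi L}\,\E\big[(\vp'(\theta_i)-N-1)\,\partial_iG_\eps(\mathbf{X}_t)\big]\,dt .
\end{equation}

Fix $i$. The function $\partial_iG_\eps$ is invariant under translations along $\one$. Hence $\partial_iG_\eps(\mathbf{X}_t)$ is a smooth function of the increments $\vp(\theta_j)-\vp(\theta_i)$, $j\ne i$, and its derivative in the $j$-th increment is $\frac1{2\pi}\partial_i\partial_jG_\eps(\mathbf{X}_t)$. By Lemma \ref{lem_stat}, we may apply Proposition \ref{prop_ibp} with the origin moved to $\theta_i$. This yields
\[
\E\big[(\vp'(\theta_i)-N-1)\,\partial_iG_\eps(\mathbf{X}_t)\big]=\frac{2}{\pi\beta}\sum_{j\ne i}\E\big[\sigma_{ij}\,\partial_i\partial_jG_\eps(\mathbf{X}_t)\big].
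\]
Substitute this into \eqref{eq_first}, and combine the terms $(i,j)$ and $(j,i)$ using $\sigma_{ji}=-\sigma_{ij}$. We obtain
\begin{equation}
\label{eq_second}
A_\eps(t_0)-A_\eps(t_1)=\frac1{\pi^2\beta}\int_{t_0}^{t_1}\sum_{i<j}\frac{\theta_{ij}}{L}\,\E\big[\sigma_{ij}\,\partial_i\partial_jG_\eps(\mathbf{X}_t)\big]\,dt .
\end{equation}

Now suppose that $i<j$ and $\partial_i\partial_jG_\eps(\mathbf{X}_t)\ne0$. By Lemma \ref{lem_smooth}, the difference $X_t(s_j)-X_t(s_i)$ is within $2\eps$ of an integer. In other words, $\vp(\theta_j)-\vp(\theta_i)$ is within $4\pi\eps$ of $t\theta_{ij}+2\pi\Z$. By \eqref{eq_sign}, periodicity, and compactness, $\sigma_{ij}$ is then bounded above by a negative constant, uniformly for $t\in[t_0,t_1]$ and all sufficiently small $\eps$. We also know that $\partial_i\partial_jG_\eps\le0$. So \eqref{eq_second} provides a constant $c_1>0$ such that, for all small $\eps$,
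\begin{equation}
\label{eq_lower}
A_\eps(t_0)-A_\eps(t_1)\ge c_1\int_{t_0}^{t_1}\sum_{i<j}\E\big[-\partial_i\partial_jG_\eps(\mathbf{X}_t)\big]\,dt\ \ge\ 0 .
\end{equation}
Letting $\eps\to0$ completes the proof.
\end{proof}

To get a strict inequality, we must know that the phase puts enough mass near the relevant hyperplane. Write $I_k=(2\pi(k-1),2\pi k)$.

\begin{lem}
\label{lem_density}
Let $0<\theta<2\pi$, $1\le k\le n$, and $y\in I_k$. Then
\[
\liminf_{\eps\to0}\ \eps^{-1}\,\Prob\big(|T_{\gamma_n}(\vp_n(\theta))-y|\le\eps\big)>0 .
\]
\end{lem}

\begin{proof}
We first prove this with a fixed $x\in I_k$ in place of $\vp_n(\theta)$. As $\gamma$ tends radially to $e^{-i\alpha}$, the kernel \eqref{eq_Poisson} concentrates on $\alpha+2\pi\Z$. Thus, by a suitable choice of $\alpha$, we can make $T_\gamma(x)=\int_0^xT_\gamma'$ approach either endpoint of $I_k$. Choose $\gamma^-$ and $\gamma^+$ in the disk with $T_{\gamma^-}(x)<y<T_{\gamma^+}(x)$. Consider a thin closed rectangle inside the disk, swept out by parallel translates of the segment $[\gamma^-,\gamma^+]$. If it is thin enough, then $T_\gamma(x)$ takes the value $y$ on each of these segments. Since $\gamma\mapsto T_\gamma(x)$ is Lipschitz on the rectangle, the set where $|T_\gamma(x)-y|\le\eps$ has area at least a constant times $\eps$, for small $\eps$. The density of $\gamma_n$ is bounded below on the rectangle, so the claim holds for $x$.

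By conditioning on $\vp_n(\theta)$ and using Fatou's lemma, it remains to show that $\Prob(\vp_n(\theta)\in I_k)>0$ for $1\le k\le n$. This is clear for $n=1$. If $\vp_n(\theta)\in I_k$, then by the previous paragraph $T_{\gamma_n}(\vp_n(\theta))$ falls in any given open subinterval of $I_k$ with positive probability. Taking subintervals near the two endpoints and adding $\theta$, we see that $\vp_{n+1}(\theta)$ lies in each of $I_k$ and $I_{k+1}$ with positive probability. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
Take $m=1$, $s_1=s$, and $g(x)=(x_1-x_0-k)_+$ in the proof of part (1). We showed there that $A$ is nonincreasing. Since $X_t(0)=0$, the bound \eqref{eq_lower}, Lemma \ref{lem_smooth}, and Fatou's lemma give
\[
A(0)-A(1)\ge A(\tfrac13)-A(\tfrac23)\ge c\,c_1\int_{1/3}^{2/3}\liminf_{l\to\infty}\ l\;\Prob\big(|X_t(s)-k|\le1/l\big)\,dt .
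\]
With $\theta=2\pi s/(N+1-t)\in(0,2\pi)$, we have
\[
2\pi(X_t(s)-k)=T_{\gamma_N}(\vp_N(\theta))-y,\qquad\text{where}\quad y=2\pi k-(1-t)\theta\in I_k .
\]
By Lemma \ref{lem_density}, the integrand is positive for every $t$.
\end{proof}

\section{Specializations of the comparison theorem}
\label{sec_spec}

We use the following known facts about the limit \cite{KS,Nakano,VV09}. The processes $\Xi_N$ converge in distribution to $\Xi_\infty$, which is a simple stationary point process of intensity $1$, and is almost surely unbounded in both directions. A stationary process has no fixed atoms, so $H_N(s)\to H_\infty(s)$ in distribution for each $s$. We begin with the inequality \eqref{eq_intro}.

\begin{cor}
\label{cor_count}
If $0<s\le N$, then $H_N(s)\cx H_{N+1}(s)\cx H_\infty(s)$. For convex $f$, we have $\E f(H_N(s))=\E f(H_{N+1}(s))$ if and only if $f$ is affine on $\{0,\ldots,N+1\}$. Moreover, $\E f(H_N(s))\to\E f(H_\infty(s))$ as $N\to\infty$.
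\end{cor}

\begin{proof}
The variables $H_N(s)$ and $H_{N+1}(s)$ have mean $s$ and take values in $\{0,\ldots,N+1\}$. On this set, $f(h)$ is an affine function of $h$ plus
\[
\sum_{k=1}^N\big(f(k+1)-2f(k)+f(k-1)\big)\,(h-k)_+ .
\]
So the first comparison and its equality case follow from Theorem \ref{thm_main}(2). The function $(c-h)_+$ is bounded for $h\ge0$, and hence $\E(c-H_N(s))_+$ increases to $\E(c-H_\infty(s))_+$. The means agree, so this gives the second comparison. For the last claim, subtract an affine function to make $f\ge0$, and combine the second comparison with Fatou's lemma.
\end{proof}

Taking $f(h)=(1-h)_+$ and $f(h)=(h-s)^2$, we find that the gap probability $\Prob(H_N(s)=0)$ and the number variance $\operatorname{Var}H_N(s)$ increase strictly in $N\ge s$ to their $\Sine$ values.

\begin{ex}
Let $\beta=2$. Then $\mathcal{E}_N(s;\xi)$ is a Toeplitz determinant, and $\mathcal{E}_\infty(s;\xi)$ is the Fredholm determinant $\det(I-\xi K_s)$ of the sine kernel $\frac{\sin\pi(x-y)}{\pi(x-y)}$ on $(0,s)$ \cite{Mehta}. Corollary \ref{cor_count} shows that for every real $\xi\le1$ with $\xi\ne0$, the determinants
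\[
\det\left(\delta_{jl}-\xi\,\frac{\sin(\pi s(j-l)/N)}{\pi(j-l)}\right)_{j,l=1}^N,\qquad N\ge s,
\]
increase strictly to $\det(I-\xi K_s)$. (On the diagonal, the fraction is read as $s/N$.) For $\xi=1$ and $0<s\le1$, the first two terms are
\[
1-s\ <\ \Big(1-\frac s2\Big)^2-\frac{\sin^2(\pi s/2)}{\pi^2}.
\]
\end{ex}

We next consider spacings. For $1\le N\le\infty$, let $S_{N,k}$ be the distance from a typical point of $\Xi_N$ to its $k$-th neighbor on the right. Here ``typical'' refers to the Palm distribution, which for finite $N$ amounts to choosing one of the $N$ eigenvalues uniformly.

\begin{cor}
\label{cor_spacing}
If $1\le k\le N$, then $S_{N,k}\cx S_{N+1,k}\cx S_{\infty,k}$.
\end{cor}

\begin{proof}
Let $1\le M\le\infty$. The number of points of $\Xi_M$ in $(0,s]$ whose $k$-th neighbor also lies in $(0,s]$ is $(H_M(s)-k)_+$. Taking expectations,
\begin{equation}
\label{eq_Palm}
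\E(H_M(s)-k)_+=\int_0^s\Prob(S_{M,k}\le s-x)\,dx=\E(s-S_{M,k})_+ .
\end{equation}
Subtracting both sides from $s$ gives $\E\min(H_M(s),k)=\E\min(S_{M,k},s)$, and letting $s\to\infty$ shows that $\E S_{M,k}=k$.

It therefore suffices to prove $\E(s-S_{N,k})_+\le\E(s-S_{M,k})_+$ whenever $k\le N<M\le\infty$ and $s>0$. For $s\le N$, this follows from \eqref{eq_Palm} and Corollary \ref{cor_count}. For $s>N$, we have $S_{N,k}\le N<s$, so the left-hand side equals $s-k$. The right-hand side is at least $s-k$ by Jensen's inequality.
\end{proof}

By Strassen's theorem \cite{Strassen}, a sequence which increases in the convex order has the marginals of a martingale. Thus the spacings $S_{k,k},S_{k+1,k},\ldots$ can be coupled so as to form a martingale in the matrix size, starting from the constant $k$. The counts $H_N(s)$, $N\ge s$, can be coupled as a martingale as well.

\begin{rem}
The interval in Corollary \ref{cor_count} cannot be replaced by an arbitrary subset of $[0,N]$. Let $\beta=4$. The pair correlation of $\Xi_2$ at distance $r\in(0,2)$ is $\frac43\sin^4(\pi r/2)$, which equals $4/3$ at $r=1$. By the classical formula for the symplectic ensemble \cite{Mehta}, the pair correlation of $\Xi_\infty$ at $r=1$ is $1+\operatorname{Si}(2\pi)/2\pi\approx1.23$, where $\operatorname{Si}$ is the sine integral. Both vanish at $r=0$. Hence, for small $\delta$, the number of points in $(0,\delta]\cup(1,1+\delta]$ has larger variance for $\Xi_2$ than for $\Xi_\infty$.
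\end{rem}

Our last application uses the joint comparison. Let $\Delta_N$ be the \emph{discrepancy} of the ensemble of size $N$. This is the supremum, over all arcs $J$, of the absolute difference between the number of eigenvalues in $J$ and $N|J|/2\pi$.

\begin{cor}
For every $N\ge1$ and every nondecreasing convex function $f$, we have $\E f(\Delta_N)\le\E f(\Delta_{N+1})$.
\end{cor}

\begin{proof}
The function $H_N(s)-s$ is right continuous with period $N$, and $\Delta_N$ is its oscillation on $[0,N]$. Apply Theorem \ref{thm_main}(1) to the second statistic of Example \ref{ex_sub}, with $s_i=iN/2^l$ for $0\le i\le2^l$. The right-hand side is at most $\E f(\Delta_{N+1})$. As $l\to\infty$, the left-hand side tends to $\E f(\Delta_N)$ by monotone convergence.
\end{proof}

\end{document}
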